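\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\PG}{\operatorname{PG}}

\title{Point-Cyclic Parallelisms -- Existence in Large Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{parallelism} of $\F_q^n$ is a partition of its $2$-dimensional subspaces into spreads. It is \emph{point-cyclic} if it is invariant under a Singer group. Point-cyclic parallelisms have been found by computer for $q=2$ and $n\in\{6,8,10\}$, and their existence in general has remained open.

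We prove that for every prime power $q$ and every sufficiently large even $n$ the space $\F_q^n$ has a point-cyclic parallelism. Since $n$ has to be even, this settles the problem in all but finitely many dimensions over each finite field. We also show that the number of inequivalent point-cyclic parallelisms is $q^{\Theta(nq^n)}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Designs over finite fields are the $q$-analogs of classical block designs. Interest in them grew when K\"otter and Kschischang~\cite{KK} showed that sets of subspaces can correct errors in random network coding. Many explicit examples were found by prescribing a \emph{Singer group}, a cyclic group which permutes the $1$-dimensional subspaces regularly. The first nontrivial $q$-Steiner systems~\cite{BEOVW} are of this kind. Later, Keevash, Sah, and Sawhney~\cite{KSS} proved that subspace designs exist in all large admissible dimensions, with no prescribed automorphisms.

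We call the subspaces of $\F_q^n$ of dimensions $1$, $2$, and $3$ \emph{points}, \emph{lines}, and \emph{planes}. A \emph{spread} is a set of lines which partitions the points, and it exists if and only if $n$ is even. A \emph{parallelism} is a partition of the set of all lines into spreads, i.e., a resolution of the design of points and lines of $\PG(n-1,q)$. Parallelisms were constructed for $n=4$ by Denniston~\cite{Den}, for $n$ a power of two by Beutelspacher~\cite{Beu}, for $q=2$ in~\cite{Bak,ZZS}, and for $q\in\{3,4,8,16\}$ by Xu and Feng~\cite{XF}. A recent account is given in~\cite{HT}.

The design of points and lines is cyclic, so one may ask for a resolution which is cyclic too. A parallelism whose spreads are permuted by a Singer group is called \emph{point-cyclic}. Such parallelisms were found for $\PG(5,2)$ by Sarmiento~\cite{Sar} and by Hishida and Jimbo~\cite{HJ2}, for $\PG(7,2)$ by Hishida and Jimbo~\cite{HJ1}, and for $\PG(9,2)$ by Braun~\cite{Bra}. To our knowledge no infinite family was known, and no example with $q>2$. These objects differ from the \emph{cyclic} and \emph{transitive} parallelisms of~\cite{Bak,EV,JM,PW}, in which a cyclic group fixes a point and is transitive on the spreads. A Singer group cannot be transitive on the spreads when $n\ge 4$, since the number of spreads is coprime to its order.

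The goal of this work is to prove the following result.

\begin{theorem}
\label{thm:main}
For every prime power $q$ there is an $n_0$ such that, for $n\ge n_0$, the space $\F_q^n$ has a point-cyclic parallelism if and only if $n$ is even. For even $n\ge n_0$ the number of inequivalent point-cyclic parallelisms is $q^{\Theta(nq^n)}$, where the implied constants depend only on $q$.
\end{theorem}

We do not compute $n_0$, and the proof says nothing about small dimensions.

As in the searches cited above, we describe a point-cyclic parallelism by one spread from each orbit, together with its stabilizer. The main difficulty is that a spread has more lines than the Singer group has orbits on lines. Hence, every spread needs a nontrivial stabilizer, and the Singer group may have very few subgroups. We show that subgroups of index $q+1$ and of order about $q^{n/2}$, which always exist, are sufficient.

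The spreads are found by absorption, which was introduced for subspace designs in~\cite{KSS}. The outline of our argument and the splitting and elimination steps of Section~\ref{sec:absorb} are adapted from Keevash~\cite{Kee}, who follows the framework of Delcourt and Postle~\cite{DP}. Regularity boosting comes from~\cite{GKLO}, and the reduction of coefficients by local identities goes back to Wilson~\cite{Wil}. Superconcentrators play the role of Montgomery's robustly matchable graphs~\cite{Mon}. All these adaptations are proved here. The results which we use without proof are Weil's bound, the inequalities of Chernoff and Hoeffding, and Theorems~\ref{thm:super} and~\ref{thm:kahn}.

The paper has the following structure. Section~\ref{sec:basic} reduces the problem to tilings of quotients of the Singer group. In Section~\ref{sec:signed} the tiling problem is solved with integer coefficients. In Section~\ref{sec:absorb} these solutions are turned into absorbers. Theorem~\ref{thm:main} is proved in Section~\ref{sec:construction}, and Section~\ref{sec:problems} lists some remaining questions.

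\section{Basic Definitions and Constructions}
\label{sec:basic}

From now on $q$ is fixed and $n$ is even and sufficiently large. Constants in $O(\cdot)$, $\Omega(\cdot)$, and $\Theta(\cdot)$ depend only on $q$, and $o(\cdot)$ refers to $n\to\infty$. Spans $\spn{\cdot}$ are taken over $\F_q$.

We identify $\F_q^n$ with the field $F=\F_{q^n}$ and the set of points with the Singer group $\Sigma=F^*/\F_q^*$. There are $v=\frac{q^n-1}{q-1}$ points, and each lies on $\theta=\frac{q^{n-1}-1}{q-1}$ lines. The subgroup $\Sigma_0=\F_{q^2}^*/\F_q^*$ is a line. Its cosets are the \emph{short} lines, and they form a spread. All other lines are \emph{long}. If $w\in F\setminus\F_q$ stabilizes a line, then this line is a vector space over $\F_q(w)$ and hence it is short. Thus, every orbit of long lines has size $v$. We call these orbits \emph{colors}. Each color has exactly $q+1$ lines through each point, so the number of colors is $b=(\theta-1)/(q+1)$. The numbers $v$, $\theta$, and $b$ are all $\Theta(q^n)$.

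\begin{definition}
Let $K\le\Sigma$ and $\Gamma=\Sigma/K$. The elements of $\Gamma$ are called \emph{classes}. A line is \emph{good} for $K$ if it is long and its points lie in $q+1$ distinct classes. A \emph{$K$-tiling} of a set $T\subseteq\Gamma$ is a set of good lines with distinct colors whose images in $\Gamma$ partition $T$.
\end{definition}

Whether a long line is good depends only on its color. A color which is not good contains a line through $1$ and another point of $K$, so there are at most $|K|$ such colors.

\begin{lemma}
\label{lem:tiling}
\leavevmode
\begin{enumerate}
\item The lines whose colors occur in a $K$-tiling of $\Gamma$ can be partitioned into spreads which form one orbit of $\Sigma$.
\item If $\Sigma_0\le K$, then the same holds for the short lines together with the lines whose colors occur in a $K$-tiling of $\Gamma\setminus\{1\}$.
\end{enumerate}
\end{lemma}

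\begin{proof}
Let $S$ consist of the lines $\kappa\ell$, where $\kappa\in K$ and $\ell$ is in the tiling. In the second case add the short lines contained in $K$. Since $K$ acts regularly on each class, $S$ is a $K$-invariant spread. For $\ell$ in the tiling and $u,g\in\Sigma$, the line $u\ell$ lies in $gS$ if and only if $u\in gK$, because the colors are distinct and $\ell$ has a trivial stabilizer. In the second case the same holds for $u\Sigma_0$. Hence, the spreads $gS$, with $g$ running through coset representatives of $K$, form the required partition.
\end{proof}

Let $H$ be the subgroup of index $q+1$ in $\Sigma$, and let $\log\colon\Sigma\to\Z_{q+1}$ be an epimorphism. Its kernel is $H$. A color is \emph{free} if it is good for $H$. A single line of a free color is an $H$-tiling of $\Sigma/H$. The \emph{defect} of a long line $\ell$ is
\[
d(\ell)=\sum_{P\in\ell}\log P-\sum_{i\in\Z_{q+1}}i\ \in\Z_{q+1}.
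\]
It depends only on the color, and free colors have defect $0$.

\begin{lemma}
\label{lem:defect}
There are $\Omega(q^n)$ free colors and $\Omega(q^n)$ colors of each defect. If $q$ is even, then the defects of all colors add up to $0$.
\end{lemma}

\begin{proof}
Let $\chi$ be a character of $F^*$ of order $q+1$ which is trivial on $\F_q^*$. By Weil's bound~\cite[Theorem 5.41]{LN},
\[
\Bigl|\sum_{x\in F}\chi\Bigl(\prod_{\lambda\in\F_q}(x+\lambda)^{j_\lambda}\Bigr)\Bigr|\le (q-1)q^{n/2}
\]
whenever the exponents $j_\lambda\in\{0,\dots,q\}$ are not all zero. By orthogonality of characters, each prescription of the $q$ values $\log\spn{x+\lambda}$ is attained by $q^n/(q+1)^q+O(q^{n/2})$ elements $x$. The points of the line $\spn{1,x}$ are $1$ and the $\spn{x+\lambda}$, and each orbit of lines arises from $O(1)$ elements $x$. This proves the first statement.

The map $x\mapsto x^q$ permutes the colors and multiplies $\log$ by $q=-1$. If $q$ is even, then $\sum_{i\in\Z_{q+1}}i=0$, so this map negates all defects. Hence, their sum equals its own negative, and $q+1$ is odd.
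\end{proof}

\begin{lemma}
\label{lem:subgroups}
There are subgroups $K_1$, $K_2$ and, for odd $q$, a subgroup $K_3$ of $\Sigma$, each of order $\Theta(q^{n/2})$, with the following properties.
\begin{enumerate}
\item The indices of $K_1$ and $K_2$ are divisible by $q+1$.
\item Every color is good for $K_1$ or for $K_2$.
\item The index of $K_3$ is $1$ modulo $q+1$, and $\Sigma_0\le K_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q=q^{n/2}$. Let $\Sigma_1=\F_Q^*/\F_q^*$ and let $\Sigma_2$ be the subgroup of order $Q+1$, so that $v=|\Sigma_1|\cdot|\Sigma_2|$. If $n/2$ is odd, then $q+1$ divides $|\Sigma_2|$. We take $K_1=\Sigma_1$ and let $K_2$ have index $q+1$ in $\Sigma_2$. If $n/2$ is even, then $q+1$ divides $|\Sigma_1|$. We take $K_2=\Sigma_2$ and let $K_1$ have index $q+1$ in $\Sigma_1$. In both cases (1) holds.

A long line $\ell$ which is not good for $K_1$ lies in a coset of $\Sigma_1$. If it is not good for $K_2$ either, then it contains two points $P$ and $uP$ with $1\ne u\in\Sigma_1\cap\Sigma_2$. Since $\gcd(Q-1,Q+1)\le2$, the number $q$ is odd and $u$ is the involution of $\Sigma$. This involution lies in $\Sigma_0$, so $\ell=P\Sigma_0$ is short, a contradiction.

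For odd $q$, let $K_3$ have index $|\Sigma_1|$ if $n/2$ is odd and index $(Q+1)/2$ if $n/2$ is even. Both numbers are $1$ modulo $q+1$. In particular, the index is coprime to $|\Sigma_0|$, so $\Sigma_0\le K_3$.
\end{proof}

Until Subsection~\ref{sub:proof}, $K$ denotes one of these subgroups, $\Gamma=\Sigma/K$, $k=|K|$, and $h=|\Gamma|$. Thus, $k$ and $h$ are $\Theta(q^{n/2})$, and ``good'' means good for $K$. A bar denotes the image in $\Gamma$.

We define a $(q+2)$-uniform hypergraph $\cH_K$. Its vertex set $\cV$ consists of the classes and the good colors. Each good line $\ell$ gives an \emph{edge} $e(\ell)$, which consists of the classes in $\bar\ell$ and the color of $\ell$. A perfect matching of a set $T\cup\cC$, where $T\subseteq\Gamma$ and $\cC$ is a set of colors, gives a $K$-tiling of $T$ with color set $\cC$.

\section{Signed Solutions}
\label{sec:signed}

Sets are identified with their characteristic vectors, so a line is an element of the group ring $\Z[\Sigma]$ and an edge is an element of $\Z^{\cV}$. A \emph{signed} point, line, or edge is such a vector or its negative. A \emph{subsum} of a multiset is the sum of one of its submultisets.

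\subsection{Reguli}

The following counts will be used to choose lines in general position. We always disregard the $O(1)$ vectors $z$ for which the spans in question have too small a dimension.

\begin{lemma}
\label{lem:count}
Let $p,p',r,r'\in F$, where $p$ and $p'$ are independent over $\F_q$, and let $u\in\Sigma$.
\begin{enumerate}
\item For $O(sk)$ vectors $z$ the point $\spn{z+r}$ lies in one of $s$ given classes.
\item For $O(s+1)$ vectors $z$ the line $\spn{p,z+r}$ is short or has one of $s$ given colors. In particular, this line is good for all but $O(k)$ vectors $z$.
\item If $u\notin K$ or $r\ne r'$, then $u\spn{z+r}$ and $\spn{z+r'}$ lie in the same class for $O(k)$ vectors $z$.
\item For $O(1)$ vectors $z$ the lines $\spn{p,z+r}$ and $\spn{p',z+r'}$ lie in the same orbit of $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. Part (2) holds since each orbit has at most $q+1$ lines through $\spn p$. In (3) we have $w(z+r)=z+r'$ for one of the $(q-1)k$ elements $w$ with $\spn w\in uK$. This equation has one solution if $w\neq1$, and by our assumption it has none if $w=1$.

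For (4), let $w\in F^*$ map the first line onto the second. Greek letters denote elements of $\F_q$. If $wp\in\spn{p'}$, then there are $q-1$ choices for $w$, none of them in $\F_q$, and an equation $w(z+r)=\alpha(z+r')+\beta p'$ determines $z$. Otherwise,
\[
wp=\alpha(z+r')+\beta p',\qquad w^{-1}p'=\alpha'(z+r)+\beta'p,\qquad \alpha,\alpha'\ne0 .
\]
For fixed $\alpha,\beta,\alpha',\beta'$, eliminating $z$ gives a quadratic equation for $w$ with a nonzero leading coefficient. Each root determines $z$.
\end{proof}

Let $\ell=\spn{a,a_1}$ and $\ell'=\spn{a,a_2}$ be distinct lines and let $z\notin\spn{a,a_1,a_2}$. The \emph{grid} on $(\ell,\ell',z)$ consists of the two reguli of a hyperbolic quadric:
\begin{align*}
\text{rows:}\quad&\ell\ \text{ and }\ \spn{\alpha a+a_2,\ z+\alpha a_1},\quad\alpha\in\F_q,\\
\text{columns:}\quad&\ell'\ \text{ and }\ \spn{\beta a+a_1,\ z+\beta a_2},\quad\beta\in\F_q.
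\end{align*}
The rows and the columns partition the same $(q+1)^2$ points, and each row meets each column in one point. The $q^2$ points outside $\ell\cup\ell'$ are $\spn{z+\alpha a_1+\beta a_2+\alpha\beta a}$. The $2q$ lines other than $\ell$ and $\ell'$ have the form $\spn{p,z+r}$, where $p$ and $r$ do not depend on $z$ and the points $\spn p$ are distinct.

\begin{lemma}
\label{lem:good}
Every line is a sum of $2q+1$ signed good lines.
\end{lemma}

\begin{proof}
Given $\ell$, use Lemma~\ref{lem:count}(2) to choose a good line $\ell'\neq\ell$ which meets it, and then a vector $z$ for which the other $2q$ lines of the grid are good. The line $\ell$ is the sum of the columns minus the sum of the other rows.
\end{proof}

\subsection{The lattice spanned by the lines}

Let $\Lambda$ be the subgroup of $\Z[\Sigma]$ generated by the lines, and put $D=q(q+1)$. We write $y\equiv y'$ if $y-y'$ is a sum of $O(1)$ signed lines. If $\pi$ is a plane through $P$, then the lines of $\pi$ through $P$ add up to $qP+\pi$, and all lines of $\pi$ add up to $(q+1)\pi$. Therefore,
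\begin{equation}
\label{eq:local}
qP\equiv qP'\quad\text{and}\quad DP\equiv0\qquad\text{for all points }P,P'.
\end{equation}

\begin{proposition}
\label{prop:lattice}
For every multiset $\cX$ of signed points there is a multiset of $O(|\cX|+q^{n/4})$ signed lines which has every subsum of $\cX$ lying in $\Lambda$ as a subsum. Moreover, the group $M=\Z[\Sigma]/\Lambda$ is finite and $\log_2|M|=O(q^{n/4})$.
\end{proposition}

\begin{proof}
Define $\varphi\colon F\to\Z[\Sigma]$ by $\varphi(x)=\spn x$ for $x\ne0$ and $\varphi(0)=-q\spn1$. For all $x,y\in F$ we have
\begin{equation}
\label{eq:phi}
\varphi(x)+\sum_{\lambda\in\F_q}\varphi(y+\lambda x)\equiv0 .
\end{equation}
Indeed, the left side is a line if $x$ and $y$ are independent. Otherwise it is $qP-q\spn1$ for some point $P$, or $-D\spn1$, and \eqref{eq:local} applies. If $1$, $x$, and $y$ lie in a subspace $U$ of dimension at least $3$, then the lines needed in \eqref{eq:phi} can be taken in $U$.

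For an $\F_q$-linear map $A\colon F\to F$, define an additive map $A_*$ on $\Z[\Sigma]$ by $A_*\spn x=\varphi(Ax)$. Suppose that $A$ has rank $\rho\ge2q$. Choose a diagonalizable endomorphism $B'$ of the image of $A$ which has every element of $\F_q$ as an eigenvalue of multiplicity at least $\lfloor\rho/q\rfloor$, and put $B=B'A$. Each map $B+\lambda A$ has rank at most $(1-\frac1{2q})\rho$, and by \eqref{eq:phi},
\[
A_*P\equiv-\sum_{\lambda\in\F_q}(B+\lambda A)_*P\qquad\text{for every point }P.
\]
We start from the identity map and iterate this $O(1)$ times. This gives $O(1)$ linear maps $A_i$ of rank at most $n/8$ and signs $\epsilon_i$ such that
\begin{equation}
\label{eq:reduce}
P\equiv\sum_i\epsilon_i(A_i)_*P\qquad\text{for every point }P.
\end{equation}
Let $U_i$ be a subspace which contains $1$ and the image of $A_i$, with $3\le\dim U_i\le n/8+3$. It has $O(q^{n/4})$ points and lines. By \eqref{eq:local} and \eqref{eq:reduce}, $M$ is generated by the points of the $U_i$ and is annihilated by $D$. This proves the bound on $|M|$.

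Now let $y\in\Lambda$ be a subsum of $\cX$, and put $y_i=(A_i)_*y$. By \eqref{eq:reduce}, $y-\sum_i\epsilon_iy_i$ is a subsum of a multiset of $O(|\cX|)$ signed lines which does not depend on $y$. It remains to treat each $y_i$. The image of a line under $(A_i)_*$ has the form of the left side of \eqref{eq:phi}. Hence, $y_i$ is an integer combination of lines of $U_i$. Reducing the coefficients modulo $D$ gives
\[
y_i=\sum_{\ell\subseteq U_i}r_\ell\,\ell+Dy',\qquad 0\le r_\ell<D,\quad y'\in\Z[\Sigma].
\]
Let $m_i(P)$ be the number of lines of $U_i$ through $P$, plus the sum over $x\in\cX$ of the absolute value of the coefficient of $P$ in $(A_i)_*x$. The coefficient of $P$ in $y'$ is at most $m_i(P)$ in absolute value, and $\sum_Pm_i(P)=O(|\cX|+q^{n/4})$. For each point $P$ fix an expression of $DP$ by $O(1)$ signed lines. Take $m_i(P)$ copies of this expression and of its negative, together with $D$ copies of each line of $U_i$. This multiset does not depend on $y$, and $y_i$ is one of its subsums.
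\end{proof}

\subsection{Admissible vectors}

Let $\bar\Lambda$ be the image of $\Lambda$ in $\Z[\Gamma]$, and let $\Gamma^{q+1}$ be the group of $(q+1)$-th powers in $\Gamma$. For a good color $c$, let $\Pi(c)\in\Gamma/\Gamma^{q+1}$ be the product of the classes of a line of color $c$. It does not depend on the choice of the line.

\begin{definition}
A vector $y\in\Z^{\cV}$ is \emph{admissible} if the following conditions hold, where $g$ runs through the classes and $c$ through the good colors.
\begin{itemize}
\item[(A1)] $\sum_gy(g)\,g\in\bar\Lambda$.
\item[(A2)] $\sum_gy(g)=(q+1)\sum_cy(c)$.
\item[(A3)] $\prod_gg^{y(g)}=\prod_c\Pi(c)^{y(c)}$ in $\Gamma/\Gamma^{q+1}$.
\end{itemize}
\end{definition}

The admissible vectors form a group which contains every edge. Condition (A3) is an obstruction of the type found by Hall and Paige~\cite{HP} for complete mappings.

\begin{proposition}
\label{prop:signed}
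For every $X\subseteq\cV$ there is a multiset of $O(|X|+q^{n/4})$ signed edges which has every admissible subset of $X$ as a subsum.
\end{proposition}

\begin{proof}
Let $L\subseteq X$ be admissible. All multisets in this proof are independent of $L$, and only their subsums depend on it.

\smallskip\noindent\textbf{Step 1: the classes.}
The kernel of $\Z[\Sigma]\to\Z[\Gamma]$ is generated by the elements $P-\kappa P$ with $\kappa\in K$. Its image in $M$ is generated by at most $\log_2|M|$ of these elements, say $t_1,\dots,t_s$. Fix a point in each class of $X$, and let $\tilde L$ be the sum of the points chosen for $L\cap\Gamma$. By (A1) there are integers $0\le a_i<D$ with $\tilde L+\sum_ia_it_i\in\Lambda$. This element is a subsum of a fixed multiset of $O(|X|+q^{n/4})$ signed points, and its image in $\Z[\Gamma]$ is $L\cap\Gamma$. By Proposition~\ref{prop:lattice} and Lemma~\ref{lem:good}, it is a subsum of a fixed multiset of $O(|X|+q^{n/4})$ signed good lines.

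Fix a line $\ell_c$ of each color $c\in X$. It follows that
\[
y=(L\cap\Gamma)-\sum_{c\in L}\bar\ell_c\ \in\Z[\Gamma]
\]
is the image of a subsum $\Phi$ of a fixed multiset $\cF_1$ of $O(|X|+q^{n/4})$ signed good lines.

\smallskip\noindent\textbf{Step 2: the colors.}
Call the elements $(1-g)\bar\ell$ of $\Z[\Gamma]$, with $g\in\Gamma$ and $\ell$ good, \emph{neutral}. A neutral element is the difference of two edges of the same color, and its negative is also neutral. Write $x\sim x'$ if $x-x'$ is a sum of $O(1)$ neutral elements.

Fix a line $\ell_0$ and put $\sigma=\ell_0-q\spn1\in\Z[\Sigma]$. For every point $P$ the product $\ell_0P$ is a line, so $\sigma P\equiv-q\spn1$ by \eqref{eq:local}. Hence, $\sigma(P-1)\equiv0$ and $(q+1)\sigma\equiv0$. By Lemma~\ref{lem:good} these elements are sums of $O(1)$ signed good lines. Multiplying their images by $g-1$ gives
\[
\bar\sigma(g-1)(g'-1)\sim0\quad\text{and}\quad(q+1)\bar\sigma(g-1)\sim0\qquad\text{for all }g,g'\in\Gamma.
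\]
Thus, $\psi(g)=\bar\sigma(g-1)$ satisfies $\psi(gg')\sim\psi(g)+\psi(g')$ and $\psi(g^{q+1})\sim0$.

Let $\omega$ generate $\Gamma$ and let $m=\gcd(h,q+1)$, which is the order of $\Gamma/\Gamma^{q+1}$. Then $m\psi(\omega)\sim0$. For a good line $\ell$ define $0\le s(\ell)<m$ by $\prod_{g\in\bar\ell}g\in\omega^{s(\ell)}\Gamma^{q+1}$. Since $\sigma-1=\sum_{P\in\ell_0}(P-1)$, we have
\begin{equation}
\label{eq:neutral}
\bar\ell\ \sim\ \bar\sigma\bar\ell\ =\ (q+1)\bar\sigma+\sum_{g\in\bar\ell}\psi(g)\ \sim\ (q+1)\bar\sigma+s(\ell)\psi(\omega).
\end{equation}
Fix the neutral elements which witness \eqref{eq:neutral} for each member of $\cF_1$, and add up these identities over $\Phi$ with the corresponding signs. By (A2) the signs add up to $0$, so the terms $(q+1)\bar\sigma$ cancel. By (A3) the signed sum of the $s(\ell)$ is $jm$ for an integer $j$, and $|j|\le|\cF_1|$. Take $|\cF_1|$ copies of a fixed expression of $m\psi(\omega)$ by neutral elements and of its negative. Then $y$ is a subsum of a fixed multiset of $O(|\cF_1|)$ neutral elements. Since $L=y+\sum_{c\in L}e(\ell_c)$, the result follows.
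\end{proof}

\section{Trades and Absorbers}
\label{sec:absorb}

A \emph{trade} is a pair $(T^+,T^-)$ of matchings in $\cH_K$, with $2q+2$ edges each and the same vertex set, such that every edge of $T^+$ meets every edge of $T^-$ in at most one vertex. A set $Z\subseteq\cV$ is \emph{$\delta$-small} if it contains at most $\delta h$ classes and at most $\delta b$ colors.

\begin{lemma}
\label{lem:trade}
There is a $\delta>0$, depending only on $q$, such that the following statements hold for every $\delta$-small set $Z$.
\begin{enumerate}
\item Every vertex lies in an edge whose other vertices are not in $Z$.
\item If $e^+$ and $e^-$ are edges with exactly one common vertex, then there is a trade with $e^+\in T^+$ and $e^-\in T^-$ whose vertices outside $e^+\cup e^-$ are not in $Z$.
\item For every edge $e$ there is a trade with $e\in T^+$ whose vertices outside $e$ are not in $Z$.
\end{enumerate}
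\end{lemma}

\begin{proof}
We may add $O(1)$ vertices to $Z$ by decreasing $\delta$.

(1) For a class, fix a point $\spn p$ in it. By Lemma~\ref{lem:count}(1) and (2), all but $O(\delta q^n+k)$ vectors $z$ give a suitable line $\spn{p,z}$. For a color, at most $(q+1)\delta v$ of its $v$ lines meet a class in $Z$.

(2) Assume that $e^+\cup e^-\subseteq Z$. We first find good lines $\ell$ and $\ell'$ of different colors which meet in a point, and an element $u\in\Sigma$, such that $\bar\ell\cup\bar\ell'$ has $2q+1$ classes and is disjoint from its translate by $u$.

If the common vertex is a class, choose $\ell$ and $\ell'$ through a common point with $e(\ell)=e^+$ and $e(\ell')=e^-$. Then choose $u$ so that the translate of $\bar\ell\cup\bar\ell'$ avoids $Z$. This excludes $O(\delta h)$ classes for $u$.

If the common vertex is a color, then $e^+=e(\ell)$ and $e^-=e(u\ell)$, where the images of $\ell$ and $u\ell$ are disjoint. In particular, $u\notin K$. Fix a point $\spn a$ of $\ell$. Choose $a_2$ such that $\ell'=\spn{a,a_2}$ is good, its color is not in $Z$, and the $2q$ points $\spn{a_2+\lambda a}$ and $u\spn{a_2+\lambda a}$ lie in distinct classes outside $Z$. By Lemma~\ref{lem:count} this excludes $O(\delta q^n+k)$ vectors.

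In both cases add to $Z$ all vertices of the edges of $\ell$, $\ell'$, $u\ell$, and $u\ell'$. Choose $z$ such that the grid on $(\ell,\ell',z)$ has two properties. First, its $q^2$ points outside $\ell\cup\ell'$ and their multiples by $u$ lie in $2q^2$ distinct classes outside $Z$. Second, its $2q$ lines other than $\ell$ and $\ell'$ are long and have distinct colors outside $Z$. Again Lemma~\ref{lem:count} excludes only $O(\delta q^n+k)$ vectors. All rows and columns are then good. Put
\begin{align*}
T^+&=\{e(R): R\text{ a row}\}\cup\{e(uC): C\text{ a column}\},\\
T^-&=\{e(C): C\text{ a column}\}\cup\{e(uR): R\text{ a row}\}.
\end{align*}
These matchings cover the same $2(q+1)^2$ classes and the same $2q+2$ colors. An edge of $T^+$ and an edge of $T^-$ share one class, one color, or nothing. Finally, $e^+\in T^+$ and $e^-\in T^-$.

(3) By (1) there is an edge which meets $e$ in exactly one vertex and otherwise avoids $Z$. Now apply (2).
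\end{proof}

The next theorem provides linear-size \emph{superconcentrators}.

\begin{theorem}[Valiant, Pippenger; see~\cite{Pip}]
\label{thm:super}
For every $r$ there is a directed acyclic graph with $O(r)$ nodes and arcs, $r$ sources (inputs), and $r$ other nodes which are sinks (outputs), such that any $j$ inputs and any $j$ outputs can be joined by $j$ node-disjoint directed paths.
\end{theorem}

\begin{proposition}
\label{prop:absorb}
There is a $\delta_1>0$, depending only on $q$, with the following property. Let $Z$ be $\delta_1$-small and let $\cF$ be a multiset of at most $\delta_1h$ signed edges. Then there is a matching $\cN$ with $O(|\cF|)$ edges, whose vertex set $V(\cN)$ avoids $Z$, such that $L\cup V(\cN)$ has a perfect matching whenever $L\subseteq Z$ is a subsum of $\cF$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:trade} $O(|\cF|)$ times. Each time we require the vertices which are not prescribed to be \emph{new}. This means that they are not in $Z$, not in an edge of $\cF$, and not used earlier. If $\delta_1$ is small enough, then the set to be avoided stays $\delta$-small.

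Let $\cM$ be the set of nonnegative integer combinations of edges. In formulas, a matching stands for the sum of its edges. A \emph{socket} at a vertex $x$ is a vector
\[
s=\sum_{y\in e\setminus\{x\}}f_y-e,
\]
where $e$ is an edge through $x$, the \emph{base} of $s$, and $f_y$ is an edge through $y$.

\smallskip\noindent\textbf{Step 1: making a socket.}
Given an edge $e$ and $x\in e$, take a trade with $e\in T^+$. Let $e'\in T^-$ contain $x$. The vertices $y\in e'\setminus\{x\}$ are new and lie in distinct edges $f_y\in T^+\setminus\{e\}$. They define a socket $s$ at $x$ with base $e'$. As $T^+$ and $T^-$ have the same sum,
\begin{equation}
\label{eq:socket}
-e+(T^-\setminus\{e'\})\in s+\cM .
\end{equation}
The matching $T^-\setminus\{e'\}$ uses only new vertices and vertices of $e\setminus\{x\}$.

\smallskip\noindent\textbf{Step 2: splitting.}
For each member $\pm f$ of $\cF$ take a trade with $f\in T^+$. For $x\in f$ let $e_x\in T^-$ contain $x$. The edges $e_x$ are distinct, and $e_x\setminus\{x\}$ is new.

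If the sign is positive, call $e_x$ a \emph{plug} at $x$ and put $\cN_f=T^+\setminus\{f\}$. If the sign is negative, apply Step 1 to each pair $(e_x,x)$ to get a socket $s_x$. Let $\cN_f$ consist of $T^-\setminus\{e_x:x\in f\}$ and the matchings which appear in \eqref{eq:socket}. In both cases $\cN_f$ is a matching on vertices introduced for this member of $\cF$, and
\begin{equation}
\label{eq:split}
f+\cN_f\in\sum_{x\in f}e_x+\cM\qquad\text{or}\qquad-f+\cN_f\in\sum_{x\in f}s_x+\cM,
\end{equation}
respectively.

\smallskip\noindent\textbf{Step 3: relays.}
For each vertex $x$ of an edge of $\cF$ take a superconcentrator whose inputs are the plugs at $x$ and whose outputs are the sockets at $x$ from Step 2. If their numbers differ, use the larger number and delete the surplus inputs or outputs. The total size of these graphs is $O(|\cF|)$.

For each inner node $i$ of the graph for $x$, take an edge $e_i$ through $x$ whose other vertices are new, and apply Step 1 to $(e_i,x)$. This gives a socket $s_i$ and a matching $\cN_i$, on vertices introduced for this node, with
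\begin{equation}
\label{eq:relay}
\cN_i\in e_i+s_i+\cM .
\end{equation}
We call $e_i$ the plug and $s_i$ the socket of the node $i$.

\smallskip\noindent\textbf{Step 4: elimination.}
Consider an arc $a$ in the graph for $x$. Let $e^+$ be the plug of its tail and let $s=\sum_yf_y-e$ be the socket of its head. By construction $e^+\cap e=\{x\}$, so we can take a trade with $e^+\in T^+$ and $e\in T^-$. For $y\in e\setminus\{x\}$ let $f'_y\in T^+$ contain $y$. These edges are distinct, they differ from $e^+$, and $f'_y\setminus\{y\}$ is new. Hence, $f_y\cap f'_y=\{y\}$, and we can take a trade with $f_y\in T_y^+$ and $f'_y\in T_y^-$.

Let $\cN_a$ consist of the edges of $T^+$ other than $e^+$ and the $f'_y$, and of the edges of all the sets $T_y^+\setminus\{f_y\}$. An edge of $T_y^+\setminus\{f_y\}$ uses only vertices of $f'_y\setminus\{y\}$ and vertices which are new in that trade. So $\cN_a$ is a matching on vertices introduced for this arc. Adding the identities of all these trades gives
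\begin{equation}
\label{eq:elim}
e^++s+\cN_a=(T^-\setminus\{e\})+\sum_y(T_y^-\setminus\{f'_y\})\in\cM .
\end{equation}

\smallskip\noindent\textbf{Step 5: absorption.}
Let $\cN$ be the union of all the matchings $\cN_f$, $\cN_i$, and $\cN_a$. They are pairwise vertex-disjoint and avoid $Z$.

Let $L\subseteq Z$ be the sum of a submultiset $\cF'$ of $\cF$. Since $L\ge0$, at each vertex $x$ the members of $\cF'$ provide at least as many plugs as sockets. Join a suitable subset of these plugs to all these sockets by node-disjoint paths. Now add \eqref{eq:split} over $\cF'$ and \eqref{eq:relay} over the inner nodes of the paths, and then apply \eqref{eq:elim} to the arcs of the paths. Every socket which occurs is used by exactly one arc, and different arcs use different plugs. The unused plugs are edges. Hence, $L+\cN'\in\cM$ for some $\cN'\subseteq\cN$, and so $L+\cN\in\cM$. All coordinates of $L+\cN$ are $0$ or $1$, so an expression of this vector as a sum of edges is a perfect matching of $L\cup V(\cN)$.
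\end{proof}

\section{Constructions for Point-Cyclic Parallelisms}
\label{sec:construction}

\subsection{Reservoirs and fractional matchings}

\begin{lemma}
\label{lem:reservoir}
For every sufficiently small fixed $\gamma>0$ there is an $\eta=\eta(q,\gamma)>0$ such that the following holds for large $n$. Given at most $b/2$ forbidden colors, there is a set $X\subseteq\cV\setminus\{1\}$ without forbidden colors such that
\begin{enumerate}
\item $X$ has $(\gamma+o(1))h$ classes and $\lfloor\gamma h/(q+1)\rfloor$ colors;
\item every $x\in\cV$ lies in at least $\eta h$ edges which are pairwise disjoint apart from $x$ and have all their other vertices in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{ratios} of a good color are the quotients of two distinct classes of one of its lines. A color has at most $q(q+1)$ ratios. An element of $\Gamma$ is a ratio of at most $k$ colors, since each such color has a line through $1$ and a point of that class. So we can greedily choose a set $R$ of $\lfloor\gamma h/(q+1)\rfloor$ good colors, not forbidden, with pairwise disjoint sets of ratios. Indeed, at most $b/2+k+\gamma qv<b$ colors are excluded at any time.

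For a class $x$, take one edge through $x$ of each color in $R$. These edges are disjoint apart from $x$. For a good color $x$, greedily take at least $h/(q+1)^2$ edges of this color with disjoint sets of classes. Let $X$ consist of $R$ and a random subset of $\Gamma\setminus\{1\}$, which contains each class independently with probability $\gamma$. For each vertex $x$, all but at most one of its chosen edges have their other vertices in $X$ with probability at least $\gamma^{q+1}$, independently of each other. Chernoff's inequality and a union bound over the $O(q^n)$ vertices complete the proof.
\end{proof}

\begin{lemma}
\label{lem:boost}
There is a $\delta_2>0$, depending only on $q$, with the following property. Let $W$ be a set of at least $(1-\delta_2)v$ points and let $\cP$ be a set of at least $(1-\delta_2)b$ colors. Call a line \emph{allowed} if it lies in $W$ and has its color in $\cP$. Then the allowed lines can be given weights in $[0,2/\theta]$ such that the total weight is $1$ at each point of $W$ and
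\[
\beta=\frac{|W|}{(q+1)|\cP|}
\]
on each color of $\cP$.
\end{lemma}

\begin{proof}
Call a real function $y$ on $W\cup\cP$ \emph{balanced} if $\sum_{P\in W}y(P)=(q+1)\sum_{c\in\cP}y(c)$, and let $\|y\|$ be its maximum norm. Extend a balanced $y$ by zero to all points and all orbits of lines, and let $\mu$ be its mean over the $v$ points. For every line $\ell$, with orbit $c$, put
\[
(Sy)(\ell)=\frac{y(c)}{v}+\frac1{\theta-1}\sum_{P\in\ell}(y(P)-\mu).
\]
Over the lines through a point $P$, the first term adds up to $\mu$ because $y$ is balanced. The second adds up to $y(P)-\mu$ because two points lie on exactly one line. Over the lines of a color $c$, the two terms add up to $y(c)$ and $0$. Moreover, $|(Sy)(\ell)|=O(\|y\|/\theta)$.

For a weight function $w$ on lines, let $Bw$ be the function on $W\cup\cP$ which records the total weights of the allowed lines. It is balanced. Each element of $W\cup\cP$ is incident with $O(\delta_2\theta)$ lines which are not allowed. Hence, $\|y-BSy\|=O(\delta_2\|y\|)$, which is at most $\|y\|/2$ if $\delta_2$ is small.

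Let $y^*$ be $1$ on $W$ and $\beta$ on $\cP$, and let $w_0$ be the constant $1/\theta$. The function $y^*$ is balanced and $\beta=(1+O(\delta_2))v/\theta$. So $y_0=y^*-Bw_0$ is balanced and $\|y_0\|=O(\delta_2)$. Put $y_{i+1}=y_i-BSy_i$ and $w=w_0+\sum_{i\ge0}Sy_i$. Then $Bw=y^*$ and $|w(\ell)-1/\theta|=O(\delta_2/\theta)$, which is at most $1/\theta$ if $\delta_2$ is small.
\end{proof}

We will round fractional matchings with the following form of the R\"odl nibble.

\begin{theorem}[Kahn~\cite{Kah}]
\label{thm:kahn}
For every $r$ and $\varepsilon>0$ there is an $\alpha>0$ with the following property. Suppose that the edges of an $r$-uniform hypergraph have nonnegative weights, with total weight at most $1$ at each vertex and at most $\alpha$ on each pair of vertices. Then there is a matching whose size is at least $1-\varepsilon$ times the sum of all weights.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}
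\label{sub:proof}

There are no spreads for odd $n$, so let $n$ be even. We fix a constant $\gamma>0$ which is small in terms of $q$, and then take $n$ large.

A \emph{frame} is a pair $(K,T)$, where either $K\in\{K_1,K_2\}$ and $T=\Sigma/K$, or $K=K_3$ and $T=(\Sigma/K)\setminus\{1\}$. Its \emph{size} is $|T|/(q+1)$, which is an integer by Lemma~\ref{lem:subgroups}. When a frame is being considered, $\Gamma$, $k$, $h$, and $\cH_K$ refer to its subgroup. All $o(\cdot)$ terms below are uniform over the frames.

\begin{construction}
\label{con:main}
We distribute the colors among a list of frames.
\begin{enumerate}
\item Take $\lceil q^{n/4}\rceil$ frames with $K_2$ and, if $q$ is odd, one frame with $K_3$. Add as many frames with $K_1$ as possible while keeping the sum of the sizes at most $b$. Their number is $\Theta(q^{n/2})$. List the frames as $(K^{(j)},T_j)$, $1\le j\le J$, with sizes $n_j$. If $q$ is odd, put the frame with $K_3$ last.

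\item The number $b-\sum_jn_j$ is $O(q^{n/2})$. Set aside this many free colors, using Lemma~\ref{lem:defect}.

\item Call a remaining color \emph{special} if it fails to be good for at least one of the subgroups in Lemma~\ref{lem:subgroups}. There are $O(q^{n/2})$ special colors. Distribute those which are good for $K_1$ evenly among the frames with $K_1$. The others are good for $K_2$, and we distribute them evenly among the frames with $K_2$. Then give each frame a \emph{kit} of $q+1$ unassigned colors, one of each defect. In this step each frame receives $O(q^{n/4})$ colors, which we call its \emph{extra} colors.

\item For $j=1,\dots,J$, choose a set $X_j$ by Lemma~\ref{lem:reservoir}, forbidding all colors assigned or set aside so far. Apply Proposition~\ref{prop:signed} to $X_j$. Apply Proposition~\ref{prop:absorb} to the resulting multiset, with $Z$ consisting of $X_j$, the class $1$, and the forbidden colors in $\cV$. This gives a matching $\cN_j$ with $O(\gamma h)$ edges. Assign the colors in $X_j\cup V(\cN_j)$ to frame $j$.

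\item Let $\cP$ be the set of colors which are still unassigned. Partition it uniformly at random into sets $\cP_1,\dots,\cP_J$, with sizes chosen so that frame $j$ has exactly $n_j$ colors after receiving $\cP_j$.

\item For $j=1,\dots,J-1$, exchange a kit color of frame $j$ with a kit color of frame $j+1$ so that the defects of the colors of frame $j$ add up to $0$. This is possible since the kit of frame $j+1$ still has a color of each defect. Let $\cC_j$ be the final set of colors of frame $j$.
\end{enumerate}
\end{construction}

Steps (2)--(4) use $O(\gamma\sum_jn_j)=O(\gamma b)$ colors in total, and $O(\gamma h)$ classes of each frame. Hence, for small $\gamma$ the hypotheses of Lemma~\ref{lem:reservoir} and Proposition~\ref{prop:absorb} hold throughout. All colors in $\cC_j$ are good for $K^{(j)}$. Put
\[
W_j=T_j\setminus(X_j\cup V(\cN_j)).
\]
For small $\gamma$ we have $|W_j|\ge(1-\delta_2)h$ and $|\cP|\ge(1-\delta_2)b$. By Lemma~\ref{lem:reservoir}(1) we also have
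\begin{equation}
\label{eq:size}
|W_j|=(q+1)|\cP_j|+o(h).
\end{equation}

\begin{claim}
\label{claim:nibble}
With probability $1-o(1)$, for every $j$ there is a matching inside $W_j\cup\cP_j$ which covers all but $o(h)$ of these vertices.
\end{claim}

\begin{proof}
Fix $j$ and apply Lemma~\ref{lem:boost} to $\cP$ and the set $W$ of the $k|W_j|$ points in the classes of $W_j$. Note that $\beta=\Theta(1)$, and that all allowed lines are good. Give each edge $e$ the total weight of the allowed lines $\ell$ with $e(\ell)=e$, divided by $\beta$. Each color in $\cP$ then has total weight $1$, and each class in $W_j$ has total weight $k/\beta$. A class and a color are incident with $(q+1)k$ common lines, so they have common weight $O(k/\theta)=O(1/h)$. Two classes are met by at most $k^2$ common lines, so they have common weight $O(k^2/\theta)$.

Now keep only the edges with colors in $\cP_j$, which is a uniformly random subset of $\cP$ of size $\Theta(h)$. By \eqref{eq:size} the expected weight at a class is
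\[
\frac{|\cP_j|}{|\cP|}\cdot\frac k\beta=\frac{(q+1)|\cP_j|}{|W_j|}=1+o(1).
\]
The expected weight on a pair of classes is $O(hk^2/(b\theta))=O(1/h)$. Each of these random variables is a sum of $|\cP_j|$ terms of size $O(1/h)$, sampled without replacement. By Hoeffding's inequality~\cite{Hoe}, it differs from its mean by more than $h^{-1/4}$ with probability $\exp(-\Omega(h^{1/2}))$. There are $O(q^{3n/2})$ such variables over all frames, so with probability $1-o(1)$ none of them does.

In that event, dividing the weights by a factor $1+o(1)$ gives a fractional matching of total weight $(1-o(1))|\cP_j|$ with weight $o(1)$ on every pair of vertices. The claim follows from Theorem~\ref{thm:kahn} and \eqref{eq:size}.
\end{proof}

\begin{claim}
\label{claim:admissible}
Each set $T_j\cup\cC_j$ is admissible.
\end{claim}

\begin{proof}
Condition (A2) holds since $|\cC_j|=n_j$.

For (A1), the relations \eqref{eq:local} show that $qT_j$ is congruent modulo $\bar\Lambda$ to $Dn_j$ times the class $1$, and hence $qT_j\in\bar\Lambda$. The sum of all short lines has image $k\Gamma$, so $k\Gamma\in\bar\Lambda$. For $K=K_3$, the image of $\Sigma_0$ is $q+1$ times the class $1$. Thus, in all cases $(q+1)kT_j\in\bar\Lambda$. Since $k$ divides $v$, the number $(q+1)k$ is coprime to $q$, and therefore $T_j\in\bar\Lambda$.

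Condition (A3) is void for $K_3$, as $h$ is then coprime to $q+1$. For $K_1$ and $K_2$ we have $K\le H$, and $\log$ identifies $\Gamma/\Gamma^{q+1}$ with $\Z_{q+1}$. Each residue is taken by $n_j$ classes, so (A3) says that the defects in $\cC_j$ add up to $0$. This was arranged in Step (6) for $j<J$. If $q$ is odd, the last frame has the subgroup $K_3$. If $q$ is even, the condition for $j=J$ follows from Lemma~\ref{lem:defect}, since the colors set aside in Step (2) have defect $0$.
\end{proof}

\begin{claim}
\label{claim:perfect}
If the event in Claim~\ref{claim:nibble} occurs, then each set $T_j\cup\cC_j$ has a perfect matching.
\end{claim}

\begin{proof}
Take the matching from Claim~\ref{claim:nibble}. It leaves uncovered only $o(h)$ vertices of $T_j\cup\cC_j$ outside $X_j\cup V(\cN_j)$, including the extra colors. By Lemma~\ref{lem:reservoir}(2) we can cover them greedily by disjoint edges whose other vertices lie in $X_j$. Let $L$ be the part of $X_j$ which is still uncovered. It equals $T_j\cup\cC_j$ minus the edges chosen so far and the edges of $\cN_j$, so it is admissible by Claim~\ref{claim:admissible}. By the choice of $\cN_j$, the set $L\cup V(\cN_j)$ has a perfect matching.
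\end{proof}

Thus, each $\cC_j$ is the color set of a $K^{(j)}$-tiling of $T_j$, and each color set aside in Step (2) gives an $H$-tiling. By Lemma~\ref{lem:tiling}, each of these tilings gives an orbit of spreads, and every long line lies in exactly one of the resulting spreads. If $q$ is odd, each short line lies in exactly one spread of the last frame. If $q$ is even, we add the spread of short lines, which is fixed by $\Sigma$. In both cases we obtain a point-cyclic parallelism.

It remains to count. Fix the choices in Steps (1)--(4). Since $|\cP|=\Theta(q^n)$ and $|\cP_j|=O(q^{n/2})$, the number of partitions in Step (5) is
\[
\frac{|\cP|!}{\prod_j|\cP_j|!}\ \ge\ \Bigl(\frac{|\cP|}{3\max_j|\cP_j|}\Bigr)^{|\cP|}=q^{\Omega(nq^n)}.
\]
At least half of them lead to a parallelism. The parallelism determines the partition, because $\cC_j$ is the set of colors in the orbit of spreads which uses the colors of $X_j$. An equivalence class contains at most $|\mathrm{P\Gamma L}_n(q)|=q^{O(n^2)}$ parallelisms, so the lower bound follows.

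Conversely, a $\Sigma$-invariant parallelism has $\theta$ spreads. As $\Sigma$ is cyclic, its action on them is determined up to isomorphism by the orbit lengths, for which there are at most $2^\theta$ choices. The parallelism is then determined by naming the spread of one line from each of the $b+1$ orbits of lines. Hence, there are at most $2^\theta\theta^{b+1}=q^{O(nq^n)}$ such parallelisms. Since all Singer groups are conjugate, this completes the proof of Theorem~\ref{thm:main}.\qed

\section{Conclusion and Problems for Future Research}
\label{sec:problems}

We have shown that over a fixed finite field, and in large dimensions, the parity of $n$ is the only obstruction to a point-cyclic parallelism. Equivalently, the Steiner system of points and lines of $\PG(n-1,q)$ is cyclically resolvable for all large even $n$.

The main remaining problem concerns small dimensions. For $q=2$, the known examples and Theorem~\ref{thm:main} suggest that a point-cyclic parallelism exists for every even $n\ge6$. Our proof is probabilistic and does not reach this range. For general $q$ we do not know whether $n_0$ can be chosen independently of $q$. An algebraic construction of an infinite family would be of interest even for $q=2$.

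Two further questions are left open here. Can the Frobenius automorphism be prescribed together with the Singer group? Can the subspaces of a fixed dimension $t\ge3$ be partitioned into spreads in a point-cyclic way, for all large $n$ divisible by $t$?

\end{document}
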